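\documentclass[twocolumn,showpacs,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Distribution-free bounds tying the Ioffe-Regel crossover of sound to the boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ioffe-Regel frequency of sound, $\Omega_{\rm co}$, has been conjectured to coincide with the
boson-peak frequency, $\Omega_{\rm BP}$, in every glass where that peak is strong.
We prove this, with explicit constants, within the coherent-potential approximation for
three-dimensional solids with an {\em arbitrary} distribution of non-negative stiffnesses.
For any $\eta>0$ one has $\sqrt{2/3}<\Omega_{\rm co}/\Omega_{\rm BP}<1+\eta$ as soon as the peak
exceeds a height that is independent of the distribution.
The upper constant is optimal, and the lower one is the best that holds for all crossover
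thresholds up to the usual one.
\end{abstract}

\pacs{63.50.+x, 62.30.+d, 81.05.Kf}

\maketitle

Sound in glasses loses its plane-wave character near 1 THz, in the very range where the density of
vibrational states $g(\omega)$ most exceeds the Debye law.
The first feature is the Ioffe-Regel (IR) crossover at $\Omega_{\rm co}$.
The second is the boson peak (BP), the maximum of $g(\omega)/\omega^2$ at $\Omega_{\rm BP}$.
From x-ray scattering data on ten glasses, Ruffl\'e {\em et al.} concluded that
$\Omega_{\rm co}\simeq\Omega_{\rm BP}$ whenever the BP is strong enough, and they conjectured that
this is universal \cite{Ruf06}.
The coincidence was later missed for longitudinal sound in a metallic glass \cite{Sco06}, while
simulations found it for transverse sound \cite{Shi08,Mon09}.
A recent survey reports that the two frequencies are generally close \cite{Mah25}.
On the theoretical side, they have been related for quasilocal oscillators \cite{Par01,Gur03},
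for particular random lattices and random matrices \cite{Bel13,Con21}, and for diluted networks
\cite{Wya10,DeG14}.
There is also an approximate proportionality between the linewidth and the excess of states
\cite{Sch07,Fes26}.
The coherent-potential approximation (CPA) accepts any distribution of stiffnesses, and it gives
arbitrarily high peaks for broad ones \cite{Koh13}.
However, it has been solved case by case.
To our knowledge, no bound on $\Omega_{\rm co}/\Omega_{\rm BP}$ is known that holds for all
distributions.
This Letter provides one.

First, we rewrite the CPA exactly in terms of one number $w$ and one probability measure $\sigma$
on $[0,1]$.
High peaks turn out to require small $w$.
Secondly, we analyze the limit $w\to0$ for every $\sigma$.
Two differential inequalities show that damping starts at some frequency, that the IR-crossover
follows, and that the BP comes last, at most a factor $\sqrt{3/2}$ above the onset.
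Thirdly, we prove that the full three-dimensional solution approaches this limit, uniformly in the
distribution.
Three solvable examples then show how nearly the bounds are attained.

Consider unit masses joined by equivalent springs whose stiffnesses $\mu\ge0$ are independent, with
any distribution $P$.
Averages over $P$ are written $\langle\cdots\rangle$.
Let $\nu\in(0,1)$ be the number of degrees of freedom per spring.
The network is rigid in the CPA if $P(\mu>0)>\nu$, which we assume.
The reference medium, with all $\mu=1$, has a normalized density $\rho(\epsilon)$ of squared
frequencies.
We require that $\rho$ be bounded, of compact support, and of the three-dimensional Debye form at
small $\epsilon$, in the sense that
\[
F(\zeta)\equiv\int\frac{\rho(\epsilon)\,d\epsilon}{\epsilon-\zeta}=u+i\kappa\sqrt\zeta+O(\zeta),
\qquad u,\kappa>0 .
\]
The Debye spectrum used in \cite{Koh13} is an example.
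The CPA replaces all $\mu$ by a complex stiffness $M(z)$, with $z=\omega^2+i0$, that solves
\begin{equation}
\left\langle\frac{\mu-M}{1+(\mu-M)\,p/M}\right\rangle=0,\quad
p=\nu\,[1+\zeta F(\zeta)],
\label{cpa}
\end{equation}
where $\zeta=z/M$.
The local Green function is $G=F(\zeta)/M$, and $g=(2\omega/\pi)\im G$.
We use the causal solution.
It is analytic off the positive $z$ axis, with $M>0$ for $z<0$, and with $\im M\le0<\im\zeta$ for
$\im z>0$.
Its existence is known, since (\ref{cpa}) is the subordination equation for the free multiplicative
convolution of $P$ with $(1-\nu)\delta_0+\nu\rho$ \cite{Bia98}.

Sound has the complex wavevector $q\propto\omega/\sqrt M$.
In terms of the loss angle $\delta=-\arg M$, its relative linewidth is
$\Gamma/\Omega=2\im q/\re q=2\tan(\delta/2)$.
The criterion of \cite{Ruf06}, an energy mean free path of half a wavelength, is $\Gamma/\Omega=1/\pi$.
It corresponds to $\delta_{\rm co}=2\arctan(1/2\pi)\simeq18.1^\circ$.
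We define $\Omega_{\rm co}$ as the lowest frequency where $\delta$ reaches $\delta_{\rm co}$, and
$\Omega_{\rm BP}$ as the position of any global maximum of $g/\omega^2$ \cite{foot1}.
The strength of the BP is its height $h=\max\,g/g_{\rm D}$, where $g_{\rm D}$ is the Debye law for
the static stiffness $M(0)$.
Our result is the following.

{\em Fix $\nu$, $\rho$, and $\eta>0$.
There is a height $h_0$ such that, for every distribution $P$ with $h\ge h_0$, an IR-crossover exists
and}
\begin{equation}
\sqrt{2/3}\;<\;\Omega_{\rm co}/\Omega_{\rm BP}\;<\;1+\eta .
\label{main}
\end{equation}
{\em The same holds, with another $h_0$, for any threshold
$0<\delta_{\rm co}<\arctan(1/\sqrt2)\simeq35.3^\circ$.}

We begin with the exact reduction.
Put $t=M/p-M$.
Equation (\ref{cpa}) then reads
\begin{align*}
M&=m(t)\equiv\langle(\mu+t)^{-1}\rangle^{-1}-t,\\
\nu(M+t)&=\Big[\int\frac{\rho(\epsilon)\,d\epsilon}{M-z/\epsilon}\Big]^{-1}.
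\end{align*}
Both lines contain a harmonic mean.
A half-plane $\im x<x_0\le0$, or its closure, contains the harmonic means of its points, because
inversion maps it onto a convex set.
For $\im z>0$, the second line thus gives $\nu\im(M+t)<\im M\le0$.
Hence $\im t<0$, and the quantity $M-\nu(M+t)=M(1-\nu/p)$ lies in the upper half-plane.
Its two forms give
\begin{equation}
(1-\nu)\,m(t)-\nu t=\frac{zF(\zeta)}{1+\zeta F(\zeta)} .
\label{red}
\end{equation}
The same property shows that $\im m$ and $\im t$ never have opposite signs.
Also, $m\ge0$ for $t>0$, and $m(t)/t\to0$ at infinity.
Such a function is a complete Bernstein function, so that
\[
(1-\nu)\,m(t)=\int_{[0,\infty)}\frac{t}{t+x}\,d\Lambda(x)
\]
for some positive measure $\Lambda$ \cite{Sch12}.
After division by $t$, the left side of (\ref{red}) decreases from $(1-\nu)/P(\mu=0)-1>0$ to $-\nu$.
We choose the unit of stiffness so that its zero is at $t=1$.
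This changes neither $h$ nor the ratio in (\ref{main}).
Then $\nu=\int d\Lambda/(1+x)$.
With $s=x/(1+x)$ and $w\,d\sigma(s)=d\Lambda/(1+x)^2$, where $\sigma$ has unit mass and $0<w\le\nu$,
the left side of (\ref{red}) becomes $wZ(t)$, with
\begin{equation}
Z(t)=t(1-t)\int\frac{d\sigma(s)}{D_s(t)},\quad D_s(t)=s+(1-s)t .
\label{Z}
\end{equation}
For $z<0$, Eq.~(\ref{red}) forces $t>1$ and so $M\ge m(1)$.
As $z\to0^-$, it follows that $\zeta\to0$, $t\to1$, and $M\to M_0=\nu/(1-\nu)$.

We now use the scaled quantities
\[
y=uz/w,\qquad \hat G=M_0G/u,\qquad f=\im\hat G/\sqrt y .
\]
Then $g/g_{\rm D}$ equals $f/\sqrt w$ times a factor that depends only on $\nu$ and $\rho$.
Below, $K$ denotes constants with that same dependence.
Since $M=tp/(1-p)$, one has for $|\zeta|$ below a small fixed $\zeta_0$
\begin{equation}
\begin{aligned}
Z(t)&=y\,[1+O(|\zeta|^{1/2})], & M&=M_0t\,[1+O(\zeta)],\\
\hat G&=t^{-1}[1+O(|\zeta|^{1/2})], & |\zeta|&\le Kw\,|y/t| .
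\end{aligned}
\label{small}
\end{equation}

Two bounds on $f$ follow.
In the disc $|t-1|\le\frac12$ one has $\re(1/D_s)\ge\frac23$, and thus $|Z|\ge|t-1|/3$.
As long as $t$ is in this disc and $|\zeta|\le\zeta_0$, Eq.~(\ref{small}) gives $|t-1|\le K|y|$ and
$|\zeta|\le Kw|y|$.
By continuity from $y=0^-$, this remains true for all $|y|$ up to a fixed $y_0$.
Further, $\im(zG)=\im\int\epsilon\rho\,d\epsilon/(\epsilon-\zeta)\le\pi\sup\epsilon\rho$ for every
$\zeta$.
Therefore
\begin{equation}
f\le K(\sqrt y+\sqrt w)\ \ {\rm for}\ y\le y_0,\qquad f\le\frac{K}{w\,y^{3/2}} ,
\label{apriori}
\end{equation}
the second bound holding for all $y>0$.
In particular $h\le Kw^{-3/2}$, so that a high peak requires a small $w$.

We next study the limiting equation $Z(t)=y$, for an arbitrary probability measure $\sigma$ on the
closed interval $[0,1]$.
Define $\Xi(t)=\int\xi_s\,d\sigma$, with
\[
\xi_s=\frac{(1-s)|t|^2+s(2\re t-1)}{|D_s(t)|^2}=\frac{1-s/|D_s(t)|^2}{1-s} ,
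\]
the second form applying for $s<1$.
Each $\xi_s$ is a non-decreasing function of $\re t$ and of $|t|$.
The decomposition $t(1-t)/D_s=(1+s-D_s-s/D_s)/(1-s)^2$ gives, for every $\tau>0$,
\begin{multline}
Z(t)-Z(\tau)=(\tau-t)\,\Xi(t)\\
+|t-\tau|^2\int\frac{s\,d\sigma}{|D_s(t)|^2D_s(\tau)} .
\label{id}
\end{multline}
Thus $\im Z=-\Xi\im t$, and $Z'=-\Xi$ on the positive axis.
The CPA solution has $\im t<0<\im Z$, so it always satisfies $\Xi(t)>0$.
Accordingly, we call $t\ne0$ {\em admissible} for $y\ge0$ if
\[
Z(t)=y,\qquad \Xi(t)\ge0,\qquad \re t\ge0\ge\im t .
\]
In that quadrant all the $1/D_s$ lie in a single quadrant, so that
\begin{equation}
|Z(t)|\ge|1-t|/\sqrt2\quad{\rm for}\ |t|\ge1 .
\label{grow}
\end{equation}
A non-real admissible point has $\Xi=0$.
Equation (\ref{id}) then shows that $y\ge y_e\equiv\sup_{\tau>0}Z(\tau)$ and, on letting $\tau\to0$,
that
\begin{equation}
y=|t|^2\int\frac{d\sigma}{|D_s(t)|^2} .
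\label{y}
\end{equation}
The description of a spectrum by such a curve $\Xi=0$ is borrowed from random-matrix theory
\cite{Sil95}.
We call $\sigma$ {\em regular} if $\Xi(0^+)=\sigma(\{0\})-\int_{s>0}d\sigma/s$ is negative, and
{\em resonant} otherwise.

Let $\sigma$ be regular.
On each ray $t=Re^{-i\delta}$ with $0\le\delta<\pi/2$, the function $\Xi$ increases strictly from
$\Xi(0^+)$ to positive values, so it has exactly one zero.
For $\delta=0$ this zero is the maximum $t_0$ of $Z$, with $Z(t_0)=y_e$.
The admissible points with $y\le y_e$ form the segment $[t_0,1]$, where there is no damping.
The other zeros form an arc that leaves $t_0$.

On this arc, put $c=\cos\delta$, $\gamma=\sin^2\delta$, and $\alpha=(1-s)R$, so that
$D_s=s+\alpha e^{-i\delta}$.
Let a bar denote the average over $s$ with the normalized weight $d\sigma/|D_s|^2$, and define
\[
A=\overline{s^2/|D_s|^2},\quad B=\overline{s\alpha/|D_s|^2},\quad C=\overline{\alpha^2/|D_s|^2} .
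\]
One has $A>0$ and $A+2cB+C=1$.
The Cauchy-Schwarz inequality gives $E\equiv AC-B^2\ge0$.
We also need
\[
Q\equiv A^2+2cAB+B^2=A-E>0 .
\]
Differentiating (\ref{Z}) where $\Xi=0$ gives $Z'=(t^*-t)\int s\,d\sigma/(D_s|D_s|^2)$.
With (\ref{y}) this becomes $tZ'/Z=2i\sin\delta\,(B+Ae^{-i\delta})$, whose inverse is
$d\ln t/d\ln y$.
Therefore
\begin{equation}
\frac{d\ln R}{d\ln y}=\frac{A}{2Q},\qquad \frac{d\delta}{d\ln y}=\frac{B+cA}{2Q\sin\delta} .
\label{flow}
\end{equation}
Both $R$ and $\delta$ increase strictly with $y$.
As $\delta\to\pi/2$, they tend to limits $R\to R_1$ and $y\to y_1$.
By (\ref{grow}), $y_1$ is infinite if $R_1$ is.
On the imaginary axis, $\Xi(-iR)$ either increases strictly with $R$ or, if $\sigma$ is carried by
$\{0,1\}$, equals $\Xi(0^+)$.
It is thus negative for $R<R_1$, and its only possible zero is $R_1$.
Hence there is exactly one admissible point $T(y)$ for each finite $y\le y_1$, and none for $y>y_1$.

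The limiting reduced density of states is $f_\infty=\im(1/T)/\sqrt y=\sin\delta/(R\sqrt y)$.
It increases or decreases according to whether
\begin{equation}
L\equiv\frac{d\ln(y^{3/2}f_\infty)}{d\ln y}=\frac{A+cB-2\gamma E}{2\gamma Q}
\label{L}
\end{equation}
is larger or smaller than $3/2$.
The last expression follows from (\ref{flow}) and $Q=A-E$.
The two inequalities at the heart of the proof are
\begin{align}
L&\ge\frac{1}{2\sin^2\delta}\qquad{\rm for}\ \delta\le\pi/4,\label{lower}\\
L&\le\frac{y}{2(y-y_e)}\qquad{\rm on\ the\ whole\ arc}.\label{upper}
\end{align}
The first is immediate, since $A+cB-2\gamma E\ge A-E$ for $\gamma\le\frac12$.
For the second, take $\tau=\re t$ in (\ref{id}), and use $Z(\tau)\le y_e$ and (\ref{y}).
This gives
\[
1-y_e/y\le\gamma W,\qquad W=\overline{s/(s+c\alpha)} .
\]
If $C=0$, then $B=E=0$ and $A=Q=W=1$, and (\ref{upper}) follows.
If $C>0$, insert $|D_s|^2=(s+c\alpha)^2+\gamma\alpha^2$ to obtain
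\[
W=A+cB+\gamma\;\overline{\frac{\alpha^2}{|D_s|^2}\,\frac{s}{s+c\alpha}} .
\]
With the additional weight $\alpha^2/|D_s|^2$, the variable $x=s/\alpha$ has the mean $B/C$.
The function $x/(x+c)$ is concave, so Jensen's inequality yields
\[
W\le A+cB+\frac{\gamma BC}{B+cC}=\frac{B+cE}{B+cC} .
\]
Finally, expanding with $A+2cB+C=1$ and $AC=B^2+E$, one finds
\begin{multline*}
Q\,(B+cC)-(A+cB-2\gamma E)(B+cE)\\
=\gamma E\,(B+2cE)\ \ge\ 0 .
\end{multline*}
For $L>0$, these relations give $2L(1-y_e/y)\le2L\gamma W\le1$.
This is (\ref{upper}), which is trivial for $L\le0$.

By (\ref{lower}), $f_\infty$ keeps rising as long as $\sin^2\delta<\frac13$, that is, up to
$\delta=\arctan(1/\sqrt2)$.
By (\ref{upper}), it falls for all $y>\frac32y_e$.
Let $y_{\rm co}$ be the point where $\delta=\delta_{\rm co}$, and $y_{\rm BP}$ any maximum of
$f_\infty$ on $[0,y_1]$.
For every regular $\sigma$ we have obtained
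\begin{equation}
y_e<y_{\rm co}<y_{\rm BP}\le\tfrac32\,y_e .
\label{chain}
\end{equation}

It remains to carry this over to the full equation.
Suppose that (\ref{main}) fails for a sequence of distributions $P_n$ with $h_n\to\infty$.
Then $w_n\to0$ by (\ref{apriori}).
Passing to a subsequence, $\sigma_n$ converges weakly to some $\sigma$ on $[0,1]$.
The functions $Z_n$ and $\Xi_n$ converge to $Z$ and $\Xi$, locally uniformly off the closed negative
axis.
We shall use two continuity arguments.

(i) Suppose that on a connected set of $y$, containing small negative values, $|\zeta|\le\zeta_1$
is known to imply $|t|\ge r$, for fixed $r>0$ and $\zeta_1\le\zeta_0$.
Suppose also that $|y|\le r\zeta_1/(2Kw)$ on this set.
The last relation in (\ref{small}) then prevents $|\zeta|$ from ever reaching $\zeta_1$.
Hence $|t|\ge r$, $|\zeta|\le Kw|y|/r$, and $f\le K/(r\sqrt y)$ throughout the set.
For $y>r\zeta_1/(2Kw)$, Eq.~(\ref{apriori}) gives $f=O(\sqrt w)$.

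(ii) Let $y_n\to y>0$ from the upper half-plane, within such a set.
Then $\zeta_n\to0$ and $Z_n(t_n)\to y$.
If $\re t_n\ge0$, the $t_n$ are bounded by (\ref{grow}), and all their limit points are admissible
for $y$.
If $\re t_n<0$, follow the horizontal segment from $y_n$ back to the disc $|y|\le y_0$, where
$\re t>0$.
On the way, $t$ crosses the imaginary axis.
Provided that the segment stays in the set, the crossings accumulate at an imaginary point that is
admissible for some $y'\le y$.

Assume first that $\sigma$ is regular.
For large $n$ one has $\Xi_n(t)\le\Xi_n(t_0/2)<0$ whenever $|t|\le t_0/2$.
The solution therefore satisfies $|t_n|>t_0/2$ for all $y$, and (i) applies on a half-disc of radius
proportional to $1/w_n$.
Together with (\ref{apriori}), this makes $f_n$ uniformly small for small and for large $y$.
By (ii), $t_n\to T(y)$ locally uniformly on $(0,y_1)$.
The loss angle and $f_n$ converge with it, and the loss angle is small near $y=0$.
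As the limiting angle increases strictly, the crossover converges to $y_{\rm co}$.
For $y\ge y_1$, either $t_n\to T(y_1)$ or $\re t_n<0$.
In the latter case $0<\Xi_n(t_n)\le\Xi_n(-i|t_n|)$, which gives $\liminf|t_n|\ge R_1$.
Thus $\limsup f_n\le1/(R_1\sqrt y)$, which is smaller than $f_\infty(y_1)$ for $y>y_1$.
Every limit point of the BP positions is consequently a maximum of $f_\infty$ on $[0,y_1]$.
By (\ref{chain}), all limit points of $\Omega_{\rm co}/\Omega_{\rm BP}$ lie strictly between
$\sqrt{2/3}$ and 1.
This contradicts the choice of $P_n$.

Assume now that $\sigma$ is resonant.
Then $\Xi>0$ in the open right half-plane, and $y_e=Z(0^+)=\sigma(\{0\})\ge\frac12$.
The only admissible points with $\re t>0$ are the real ones, $t=T(y)$ with $y<y_e$.
We show that both frequencies fall in any fixed window $|y-y_e|\le\Delta<\frac12$.

Let $|t|\le r\le\frac14$ and $\Xi_n(t)\ge0$.
For $s\ge\frac12$ one has $\xi_s<0$ and $|D_s|\ge\frac38$.
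For $s<\frac12$ one has $\xi_s\le2-s/|D_s|^2$.
It follows that $\Xi_n\le2$ and $\int s\,d\sigma_n/|D_s|^2\le10$.
Taking $\tau=r$ in (\ref{id}), with $D_s(r)\ge r$, gives
\[
|Z_n(t)-Z_n(r)|\le44\,r .
\]
Choose $r$ so that $44r+|Z(r)-y_e|<\Delta/2$.
For large $n$ and small $\zeta_1$, Eq.~(\ref{small}) shows that $|t_n|\le r$ and $|\zeta|\le\zeta_1$
can hold together only if $|y-y_e|<\Delta$.
So (i) applies on the half-disc with this region removed.
With (\ref{apriori}), $f_n$ is bounded outside the window, uniformly in $n$.
By (ii), $t_n\to T(y)$ for $y\le y_e-\Delta$, since imaginary admissible points need $y'\ge y_e$.
The loss angle and $f_n$ tend to zero there.
At $y=y_e+\Delta$ the loss angle exceeds $\delta_{\rm co}$ for large $n$, since no admissible point
with $\re t>0$ is available.
The crossover is therefore inside the window.

The BP is inside as well if $\sup f_n\to\infty$.
Suppose instead that the $f_n$ are bounded along a subsequence, with weak limit $f_*$.
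Since $\Delta$ was arbitrary, $f_*$ vanishes below $y_e$.
The spectral representation of $\hat G_n$ gives in the limit
\[
\frac1{T(y)}=1+\frac y\pi\int_{y_e}^\infty\frac{f_*(x)\,dx}{\sqrt x\,(x-y)} ,
\]
first for small negative $y$, and then for all $y<y_e$ by analytic continuation.
The right side grows at most logarithmically as $y\to y_e$.
However, $d\xi_s/dt=2s/D_s^3\ge2s$ for $0<t\le1$, while $\Xi\equiv1$ if $\sigma=\delta_0$.
In either case $y_e-Z(t)\ge{\rm const}\times t^2$, so the left side grows at least as
$(y_e-y)^{-1/2}$.
This is impossible.
Hence $\Omega_{\rm co}/\Omega_{\rm BP}\to1$, which again contradicts the choice of $P_n$.
The proof of (\ref{main}) is complete.
It also shows that $h\to\infty$ whenever $w\to0$.

Three families of distributions illustrate the result.
In the first, a fraction $\phi$ of the springs have $\mu=1$ and the rest are absent.
Then $m(t)=\phi t/(t+1-\phi)$.
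As $\phi\to\nu$, one finds $w\to0$ and $Z\to t(1-t)$.
This is the square-root onset familiar from nearly isostatic networks and Wishart matrices
\cite{Wya10,Con21}.
Here $\cos^2\delta=y_e/y$, and both (\ref{lower}) and (\ref{upper}) are equalities.
Therefore
\[
\Omega_{\rm co}/\Omega_{\rm BP}\to\sqrt{2/3}\,/\cos\delta_{\rm co} .
\]
This equals 0.859 for the criterion of \cite{Ruf06}, and it tends to $\sqrt{2/3}\simeq0.816$ for
small $\delta_{\rm co}$.
No larger constant can thus be valid in (\ref{main}) for all thresholds.
For the particular choice $\Gamma/\Omega=1/\pi$, the best constant lies between these two numbers.

In the second family, $\ln\mu$ is uniform over an interval of diverging length.
One obtains $Z\to-t\ln t$, the extreme-disorder equation known from hopping conduction \cite{Dyr00}.
Its arc is $y=(\delta/\sin\delta)\,e^{-\delta\cot\delta}$, with $f_\infty=\delta/y^{3/2}$.
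The peak is at $\delta\simeq0.79$, and the ratio tends to 0.87.

In the third family, a fraction $\nu$ of the springs have $\mu=1$ and the others have $\mu=\mu_0\to0$.
In these units the left side of (\ref{red}) is
\[
\frac{(1-\nu)\mu_0+(1-2\nu)\mu_0t-\nu t^2}{t+1-\nu+\nu\mu_0} .
\]
After rescaling, $w\to0$ and $Z\to(1-t^2)/2$, which is resonant.
The ratio tends to 1, so the upper constant in (\ref{main}) is optimal.

The scope of the result should be kept in mind.
It is a theorem about the CPA, which is exact when the local random variables are free \cite{Neu95}
but is otherwise an approximation.
A single stiffness fluctuates, so all polarizations share one loss angle.
Models with an independent finite bulk modulus are not covered.
The height $h_0$ comes from a compactness argument, and we have not shown that it is as low as the
measured heights, which range from about 1.4 to 5 \cite{Sch07}.
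Some condition on $h$ is nevertheless needed, since without disorder $g/\omega^2$ has a maximum
while sound is undamped.
Destabilizing interactions must also be excluded.
Close to the instability of a compressed network, effective-medium theory puts the BP far below the
IR-crossover \cite{DeG14}.

Within this scope, the conjecture of \cite{Ruf06} holds for every form of the disorder.
The distribution fixes the frequency at which strong damping sets in, but it has little further
freedom.
Inequality (\ref{lower}) keeps the reduced density of states rising until, in the regular limit,
$\Gamma/\Omega$ has reached $2(\sqrt3-\sqrt2)\simeq0.64$, about twice the IR value.
Inequality (\ref{upper}) makes it turn over within 23\% of the onset frequency.
For high peaks the two frequencies are thus confined to the same narrow interval.

\begin{references}
\bibitem{foot1}The estimates are proved for $\im z>0$ and pass to the boundary values, so continuity
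on the real axis is not needed.
If the supremum of $g/\omega^2$ is not attained, $\Omega_{\rm BP}$ is any limit point of a maximizing
sequence.
\end{references}

\end{document}
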